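\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\simp}{\mathring{e}}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}

\title[Interpreting the higher Stasheff--Tamari orders]{Short proofs of the interpretations of the higher Stasheff--Tamari orders}
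\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52B11; Secondary: 05E10, 06A07}
\keywords{Cyclic polytopes, higher Stasheff--Tamari orders, triangulations, maximal green sequences}

\begin{document}

\begin{abstract}
Williams described the two higher Stasheff--Tamari orders in terms of simplices of the middle dimension, classified the triangulations of odd-dimensional cyclic polytopes by two conditions on these simplices, and translated the orders into the representation theory of the higher Auslander algebras of type $A$. We give shorter proofs of these results. The descriptions of the orders follow, in all dimensions at once, from a count of sign changes and a lemma on minimal non-faces. For the classification we build the triangulation one simplex at a time by an explicit rule, with no induction on the dimension or on the number of vertices. The combinatorial theorems are proved from the definitions, and the algebraic ones need in addition only the dictionary of Oppermann and Thomas.
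\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives new proofs of the five theorems announced in the introduction of \cite{wil}. The task has three parts. We describe the two higher Stasheff--Tamari orders combinatorially; we determine which sets of $d$-simplices come from triangulations of a $(2d+1)$-dimensional cyclic polytope; and we carry the orders over to representation theory. The second part is the hardest, and it is where our argument departs furthest from the original.

The \emph{cyclic polytope} $C(m,\delta)$ is the convex hull of $m$ points on the moment curve in $\mathbb{R}^{\delta}$. For $\delta=2$ it is a polygon, whose triangulations form the Tamari lattice. Kapranov and Voevodsky \cite{kv} and Edelman and Reiner \cite{er} extended this order to every dimension. There are two ways of doing so: the first order $\leqslant_1$ is generated by increasing bistellar flips $\lessdot_1$, and the second order $\leqslant_2$ compares the heights of triangulations lifted to $\mathbb{R}^{\delta+1}$. Williams \cite{wil} expressed both in one language, and later used his descriptions to prove that the orders coincide \cite{equal}. We make no use of that equality.

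The descriptions are as follows. The intertwining relation $\wr$ is recalled in Section~\ref{sec:cyc}.

\begin{mainthm}[Theorem~\ref{thm:first} and Corollary~\ref{cor:second}]\label{A}
Let $\T$ and $\T'$ be triangulations of $C(m,2d)$.
\begin{enumerate}
\item $\T\lessdot_1\T'$ if and only if the $d$-simplices of $\T'$ are obtained from those of $\T$ by exchanging some $A$ for some $B$ with $A\wr B$.
\item $\T\leqslant_2\T'$ if and only if there are no $d$-simplices $A\in\T'$ and $B\in\T$ with $A\wr B$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[Theorem~\ref{thm:first} and Corollary~\ref{cor:second}]\label{B}
Let $\T$ and $\T'$ be triangulations of $C(m,2d+1)$.
\begin{enumerate}
\item $\T\lessdot_1\T'$ if and only if the $d$-simplices of $\T'$ are obtained from those of $\T$ by deleting exactly one.
\item $\T\leqslant_2\T'$ if and only if every $d$-simplex of $\T'$ belongs to $\T$.
\end{enumerate}
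\end{mainthm}

In \cite{wil} these four statements have separate proofs, which draw on submersion sets \cite{er}, on supermersion sets, and on the even-dimensional theory of \cite{ot}. Here they are all short consequences of two lemmas. Lemma~\ref{lem:height} compares the heights of two simplices by counting sign changes. The comparison itself is known: it is an oriented form of Breen's theorem \cite{breen}, and Lee and Nevo \cite[Section 2]{ln} prove it geometrically and deduce a criterion which contains Theorem~\ref{A}(2). Lemma~\ref{lem:missing} says that a minimal non-face of a triangulation is half of a circuit, and that the other half can be chosen to span a simplex with any prescribed facet of the non-face. It sharpens an argument of Dey \cite{dey}, see also \cite[Lemma 2.15]{ot}. The freedom to prescribe the facet is what makes it effective.

The next theorem involves two conditions recalled in Definition~\ref{def:sb}. The case $d=1$ is due to Froese and Renken \cite{fr}.

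\begin{mainthm}[Theorem~\ref{thm:class}]\label{C}
Taking internal $d$-simplices is a bijection from the triangulations of $C(m,2d+1)$ to the supporting and bridging sets of internal $d$-simplices.
\end{mainthm}

Williams derives the necessity of the conditions from Rambau's structure theorem for the first order \cite[Theorem 1.1]{ram}. For sufficiency he runs an induction on $m$ and $d$. He follows the conditions through contraction and passage to vertex figures, shows that one of the two resulting triangulations is a section of a vertex figure of the other, and assembles them by a lemma of Rambau and Santos \cite{rs}. None of these steps occurs below. The bridging condition comes from a single application of Lemma~\ref{lem:missing}. For sufficiency we sweep through the polytope from bottom to top, and the two conditions show that a greedily chosen flip is always available. The picture of a triangulation as a stack of flips is Rambau's, but the construction needs only its elementary direction, which we prove.

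Oppermann and Thomas \cite{ot} matched triangulations of even-dimensional cyclic polytopes with tilting modules and with cluster-tilting objects for Iyama's higher Auslander algebras $A_n^d$ \cite{iyama}. Their dictionary, stated as Theorem~\ref{thm:ot}, is the only external result needed for the last two theorems.

\begin{mainthm}[Section~\ref{sec:tilt}]\label{D}
Let $\T$ and $\T'$ be triangulations of a $2d$-dimensional cyclic polytope, and let $T$ and $T'$ be the corresponding tilting modules, or the corresponding cluster-tilting objects, for $A_n^d$.
\begin{enumerate}
\item $\T\lessdot_1\T'$ if and only if $T'$ is a left mutation of $T$.
\item $\T\leqslant_2\T'$ if and only if ${}^{\perp}T\subseteq{}^{\perp}T'$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[Section~\ref{sec:green}]\label{E}
Equivalence classes of $d$-maximal green sequences of $A_n^d$ are in bijection with triangulations of $C(n+2d+1,2d+1)$. Let $[G]$ and $[G']$ correspond to $\T$ and $\T'$.
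\begin{enumerate}
\item $\T\lessdot_1\T'$ if and only if some member of $[G']$ is an increasing elementary polygonal deformation of some member of $[G]$.
\item $\T\leqslant_2\T'$ if and only if every indecomposable summand occurring in $G'$ occurs in $G$.
\end{enumerate}
The same holds for maximal chains of tilting $A_n^d$-modules and triangulations of $C(n+2d,2d+1)$.
\end{mainthm}

Section~\ref{sec:back} fixes the definitions. Section~\ref{sec:orders} proves Theorems~\ref{A} and~\ref{B}, taking the two orders in turn. Section~\ref{sec:odd} proves Theorem~\ref{C}, and Section~\ref{sec:alg} deduces Theorems~\ref{D} and~\ref{E}.

\section{Background}\label{sec:back}

We write $[m]=\{1,\dots,m\}$. A \emph{$k$-simplex} is a subset of $[m]$ with $k+1$ elements. We display it as an increasing tuple $A=(a_0,\dots,a_k)$ and say that $a_p$ is in \emph{position} $p$. It is \emph{separated} if it contains no two consecutive integers. We abbreviate $A\cup\{v\}$ and $A\setminus\{v\}$ to $A\cup v$ and $A\setminus v$.

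\subsection{Cyclic polytopes}\label{sec:cyc}

Let $m>\delta\geqslant1$. Place the vertex $t\in[m]$ at $(t,t^2,\dots,t^\delta)\in\mathbb{R}^\delta$, and let $|P|_\delta$ be the convex hull of the vertices in $P\subseteq[m]$. Thus $C(m,\delta)=|[m]|_\delta$. A \emph{triangulation} $\T$ of $C(m,\delta)$ is a geometric simplicial complex, with vertices among these points, whose union is $C(m,\delta)$. We identify $\T$ with the collection of vertex sets of its simplices of all dimensions. We use two standard facts. A $(\delta-1)$-simplex of $\T$ which is not in the boundary lies in exactly two $\delta$-simplices of $\T$, one on either side. If $P\in\T$ and $z$ is in the relative interior of $|P|_\delta$, then every simplex of $\T$ passing sufficiently close to $z$ contains $P$.

The words `above' and `below' refer to the last coordinate. A point is \emph{directly above} another if they differ only in that coordinate and the first is strictly higher. Affine functions on $\mathbb{R}^\delta$ restrict on the moment curve to the polynomials of degree at most $\delta$. The hyperplane through a set $G$ of $\delta$ vertices is given by $\prod_{g\in G}(t-g)$, so for $v\notin G$,
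\begin{equation}\label{eq:gale}
v\text{ is above this hyperplane}\iff\text{an even number of elements of $G$ exceed $v$.}
\end{equation}
This yields Gale's Evenness Criterion \cite{gale}, of which we need two cases. The facet $S\setminus s_p$ of a $\delta$-simplex $S$ is a lower facet if $\delta-p$ is even and an upper facet otherwise. The lower facets of $C(m,2d+1)$ consist of $1$ and $d$ disjoint pairs $\{i,i+1\}$, and the upper facets consist of $m$ and $d$ such pairs. Hence the \emph{internal} $d$-simplices of $C(m,2d+1)$, meaning those which lie in no facet, form the set
\[\J=\{(a_0,\dots,a_d)\text{ separated}: a_0\neq1,\ a_d\neq m\}.\]
For a triangulation $\T$ of $C(m,2d+1)$ we put $\simp(\T)=\T\cap\J$.

For disjoint sets $A,B\subseteq[m]$, we write $A\wr B$, and say that $A$ \emph{intertwines} $B$, if the elements of $A\cup B$ belong alternately to $A$ and to $B$, and the largest belongs to $B$. If moreover $\#A+\#B=\delta+2$, we call $(A,B)$ a \emph{$\delta$-circuit} with \emph{halves} $A$ and $B$. With $d=\lfloor\delta/2\rfloor$, the half $A$ is then a $d$-simplex, while $B$ is a $d$-simplex if $\delta$ is even and a $(d+1)$-simplex if $\delta$ is odd. The $d$-simplices which are halves of $(2d+1)$-circuits are exactly the members of $\J$.

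The \emph{section} of a triangulation $\T$ of $C(m,\delta)$ is the union of the simplices $|P|_{\delta+1}$ for $P\in\T$. It is the graph of a function on $C(m,\delta)$. The \emph{second higher Stasheff--Tamari order} $\leqslant_2$ is the pointwise order on these functions. Its least and greatest elements are the \emph{lower} and \emph{upper triangulations}, whose sections are the lower and upper boundaries of $C(m,\delta+1)$.

Let $(A,B)$ be a $\delta$-circuit and $Z=A\cup B$. The lower facets of the simplex $|Z|_{\delta+1}$ are the sets $Z\setminus b$ for $b\in B$, and its upper facets are the sets $Z\setminus a$ for $a\in A$. If $\T$ contains all the lower facets, then exchanging them for the upper facets gives a triangulation $\T'\geqslant_2\T$. This is the \emph{increasing bistellar flip} on $Z$, and we write $\T\lessdot_1\T'$. Such flips generate the \emph{first higher Stasheff--Tamari order}. The simplices lost in the flip are the proper subsets of $Z$ containing $A$, and those gained are the proper subsets of $Z$ containing $B$. By a \emph{maximal chain} we mean a sequence of increasing flips leading from the lower to the upper triangulation.

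\subsection{Higher Auslander--Reiten theory}

This subsection is needed only in Section~\ref{sec:alg}; see \cite[Section 2.2]{wil} for more detail. Let $d\geqslant 1$, let $\Lambda=A_n^d$, and let $M$ be its basic $d$-cluster-tilting module. We work in either of two settings inside $D^b(\operatorname{mod}\Lambda)$.

In the \emph{tilting setting}, $\mathcal{V}=\add M$ and $m=n+2d$. We consider the basic tilting modules in $\mathcal{V}$, and a \emph{label} is a separated $d$-simplex in $[m]$.

In the \emph{cluster-tilting setting}, $\mathcal{V}=\add(M\oplus\Lambda[d])$ and $m=n+2d+1$. We consider the \emph{cluster-tilting objects}, which are the basic objects $T\in\mathcal{V}$ with $\Hom(T,T[d])=0$ and with as many indecomposable summands as $\Lambda$. A \emph{label} is a separated $d$-simplex in $[m]$ not containing both $1$ and $m$.

In both settings ${}^{\perp}T$ consists of the $N\in\mathcal{V}$ with $\Hom(N,T[i])=0$ for all $i>0$, and only $i=d$ needs to be checked. For indecomposable $N$ and $N'$, we call $E\oplus N'$ a \emph{left mutation} of $E\oplus N$ if there is an exact sequence $0\to N\to E_1\to\dots\to E_d\to N'\to0$, respectively a $(d+2)$-angle $N\to E_1\to\dots\to E_d\to N'\to N[d]$, with all $E_i\in\add E$. We quote the following in the form in which it is used in \cite{wil}.

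\begin{theorem}[{\cite[Theorems 1.1, 1.2, 3.6, 3.8 and Section 6]{ot}}]\label{thm:ot}
In either setting, the indecomposable objects $M_A$ of $\mathcal{V}$ are indexed by the labels $A$, in such a way that the following hold.
\begin{enumerate}
\item $\Hom(M_B,M_A[d])\neq0$ if and only if $A\wr B$.
\item Sending $\T$ to the sum of the $M_A$ over the labels $A\in\T$ is a bijection from triangulations of $C(m,2d)$ to basic tilting modules in $\mathcal{V}$, respectively cluster-tilting objects. The lower triangulation goes to $\Lambda$, and the upper triangulation goes to the basic injective cogenerator, respectively $\Lambda[d]$.
\item Among these objects, $T'$ is a left mutation of $T$ if and only if $T=E\oplus M_A$ and $T'=E\oplus M_B$ with $A\wr B$.
\end{enumerate}
\end{theorem}

\section{The higher Stasheff--Tamari orders in even and odd dimensions}\label{sec:orders}

Throughout this section, $\T$ and $\T'$ are triangulations of $C(m,\delta)$ and $d=\lfloor\delta/2\rfloor$. We begin with the two lemmas on which everything rests. The first is proved by the classical argument for Descartes' rule of signs.

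\begin{lemma}\label{lem:height}
Let $P,Q\subseteq[m]$.
\begin{enumerate}
\item If $(A,B)$ is a $\delta$-circuit, then some point in the relative interior of $|B|_{\delta+1}$ is directly above a point in the relative interior of $|A|_{\delta+1}$. In particular, $\T$ cannot contain both $A$ and $B$.
\item If a point of $|Q|_{\delta+1}$ is directly above a point of $|P|_{\delta+1}$, then there is a $\delta$-circuit $(A,B)$ with $A\subseteq P$ and $B\subseteq Q$.
\item If a point of $\mathbb{R}^\delta$ is a convex combination both of the vertices in $P$ and of those in $Q$, with different coefficients, then some $\delta$-circuit has one half in $P$ and the other in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a function $\mu\colon[m]\to\mathbb{R}$ and a polynomial $f$, put $\langle\mu,f\rangle=\sum_t\mu(t)f(t)$.

For (1), write $A\cup B=(z_0,\dots,z_{\delta+1})$, and let $\mu(z_i)=\prod_{j\neq i}(z_i-z_j)^{-1}$, with $\mu=0$ elsewhere. Then $\mu$ is positive on $B$ and negative on $A$. By Lagrange interpolation, $\langle\mu,t^r\rangle$ is $0$ for $0\leqslant r\leqslant\delta$ and $1$ for $r=\delta+1$. After rescaling, the positive and negative parts of $\mu$ are the coefficients of the two points required.

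For (2) and (3), let $\mu$ be the coefficient vector on $Q$ minus that on $P$. Then $\mu$ is non-zero, is positive only on $Q$ and negative only on $P$, and annihilates the polynomials of degree at most $\delta$. Divide its support into maximal runs of constant sign, say $k+1$ of them. Let $f$ be monic of degree $k$, with a root between each two consecutive runs. On the whole support, $\mu f$ has the sign that $\mu$ has on the last run. So $\langle\mu,f\rangle\neq0$, which forces $k\geqslant\delta+1$. Taking one element from each of $\delta+2$ consecutive runs proves (3).

For (2), the last of the chosen runs must be positive. If $k>\delta+1$, we can choose them so. If $k=\delta+1$, this is automatic, because $\langle\mu,f\rangle=\langle\mu,t^{\delta+1}\rangle>0$.
\end{proof}

A \emph{minimal non-face} of $\T$ is a set $P\notin\T$ all of whose proper subsets are in $\T$.

\begin{lemma}\label{lem:missing}
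Let $P$ be a minimal non-face of $\T$, and let $p\in P$. Then there is a set $Q$ such that $P$ and $Q$ are the halves of a $\delta$-circuit and $(P\setminus p)\cup Q\in\T$.
\end{lemma}

\begin{proof}
Move from the barycentre of $|P\setminus p|_\delta$ a short distance towards the vertex $p$, reaching a point $x$. If $P=\{p\}$, let $x$ be the vertex $p$ itself. Let $S$ be a simplex of $\T$ containing $x$. Then $P\setminus p\subseteq S$, so $p\notin S$. Hence the expressions for $x$ in terms of $P$ and of $S$ differ, and Lemma~\ref{lem:height}(3) gives a $\delta$-circuit with halves $P'\subseteq P$ and $Q\subseteq S$. As $Q\in\T$, we have $P'\notin\T$, and so $P'=P$.
\end{proof}

The second part of the following corollary is Dey's theorem \cite{dey} for cyclic polytopes.

\begin{corollary}\label{cor:dey}
\begin{enumerate}
\item Every set containing no half of a $\delta$-circuit belongs to $\T$. This includes all sets of at most $d$ elements, so every $d$-simplex not in $\T$ is a minimal non-face.
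\item If $\T$ and $\T'$ have the same $d$-simplices, then $\T=\T'$.
\end{enumerate}
\end{corollary}

\begin{proof}
Any set not in $\T$ contains a minimal non-face, which gives (1). If $\T'\not\subseteq\T$, then $\T'$ contains a minimal non-face of $\T$, so some circuit has one half in each triangulation. One of these halves is a $d$-simplex. Were it in both $\T$ and $\T'$, one of them would contain both halves. This gives (2).
\end{proof}

\subsection{First order}

\begin{theorem}\label{thm:first}
We have $\T\lessdot_1\T'$ if and only if the $d$-simplices of $\T'$ are obtained from those of $\T$ by deleting one of them, $A$, and, when $\delta$ is even, adding one $d$-simplex $B$ with $A\wr B$.
\end{theorem}

\begin{proof}
The flip on a circuit $(A,B)$ has exactly this effect, by the description in Section~\ref{sec:cyc}.

Conversely, suppose that the $d$-simplices are related as stated. If $\delta$ is odd, apply Lemma~\ref{lem:missing} to $A$ and $\T'$ to choose $B$. In both cases we now have a $\delta$-circuit $(A,B)$ with $A\in\T$ and $B\in\T'$. The set $B$ is a minimal non-face of $\T$. Indeed, each proper subset has at most $d$ elements, unless $\delta$ is odd and it is a $d$-simplex of $\T'$, and hence of $\T$.

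Let $b\in B$. By Lemma~\ref{lem:missing}, there is a $d$-simplex $Q$ forming a circuit with $B$ such that $(B\setminus b)\cup Q\in\T$. Since $B\in\T'$, we have $Q\notin\T'$, so $Q=A$. Thus $\T$ contains every lower facet of $A\cup B$. The flip on $A\cup B$ yields a triangulation with the same $d$-simplices as $\T'$, and this is $\T'$ by Corollary~\ref{cor:dey}(2).
\end{proof}

\subsection{Second order}

Let $\ab(\T)$ be the set of all $B$ for which there is a $\delta$-circuit $(A,B)$ with $A\in\T$. By Lemma~\ref{lem:height}, these are the $\lceil\delta/2\rceil$-simplices having a point directly above the section of $\T$. So $\ab(\T)$ is the complement of the submersion set of \cite{er}.

\begin{theorem}\label{thm:second}
The following are equivalent:
\begin{enumerate}
\item $\T\leqslant_2\T'$;
\item $\ab(\T')\subseteq\ab(\T)$;
\item there is no $\delta$-circuit $(A,B)$ with $A\in\T'$ and $B\in\T$.
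\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, a point directly above the section of $\T'$ is directly above that of $\T$, so (2) holds. Since $\T$ is disjoint from $\ab(\T)$, (2) implies (3). If (1) fails, a point of the section of $\T$ is directly above a point of the section of $\T'$, and (3) fails by Lemma~\ref{lem:height}(2).
\end{proof}

\begin{corollary}\label{cor:second}
Theorems~\ref{A}(2) and~\ref{B}(2) hold.
\end{corollary}

\begin{proof}
For even $\delta$ the assertion is the equivalence of (1) and (3). Let $\delta$ be odd. If every $d$-simplex of $\T'$ is in $\T$, then a circuit as in (3) would have both halves in $\T$, so (3) holds. If some $d$-simplex $A\in\T'$ is not in $\T$, then Lemma~\ref{lem:missing} gives a circuit $(A,B)$ with $B\in\T$, so (3) fails.
\end{proof}

\section{Triangulations of odd-dimensional cyclic polytopes}\label{sec:odd}

For $X\subseteq\J$, let $\Xb$ consist of $X$ together with all $d$-simplices outside $\J$. If $X=\simp(\T)$, then $\Xb$ is the set of all $d$-simplices of $\T$, by Corollary~\ref{cor:dey}(1).

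\begin{definition}[{\cite[Section 4]{wil}}]\label{def:sb}
A set $X\subseteq\J$ is \emph{supporting} if for each $A\in X$ there is a set $E$ of $d$ elements such that $E\wr A$ and every $d$-simplex contained in $A\cup E$ lies in $\Xb$. We call $E$ a \emph{support} of $A$.

It is \emph{bridging} if, whenever $A,B\in X$ agree outside the positions $i,\dots,j$ and satisfy $(a_i,\dots,a_j)\wr(b_i,\dots,b_j)$, we have $(a_0,\dots,a_{k-1},b_k,\dots,b_d)\in X$ for all $k$ with $i<k\leqslant j$.
\end{definition}

The values $k=i$ and $k=j+1$, which \cite{wil} also allows, merely return $B$ and $A$.

\begin{theorem}\label{thm:class}
The map $\T\mapsto\simp(\T)$ is a bijection from the triangulations of $C(m,2d+1)$ to the supporting and bridging subsets of $\J$.
\end{theorem}

For $d=0$ the conditions are vacuous, and the theorem says that a subdivision of a segment is a choice of interior vertices. We therefore assume that $d\geqslant1$. We first check that the conditions are necessary, using a variant of \cite[Proposition 2.13]{ot}.

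\begin{lemma}\label{lem:vertical}
Let $\T$ be a triangulation of $C(m,\delta)$, where $\delta\geqslant 2$, and let $(A,B)$ be a $(\delta-1)$-circuit. If $A\in\T$, then there is a $(\delta-1)$-circuit $(A,B')$ with $A\cup B'\in\T$. If $B\in\T$, then there is a $(\delta-1)$-circuit $(A',B)$ with $A'\cup B\in\T$.
\end{lemma}

\begin{proof}
Suppose that $A\in\T$. By Lemma~\ref{lem:height}(1), the polytope contains a vertical segment rising from the relative interior of $|A|_\delta$. A point slightly above the foot of this segment lies in a simplex $S\in\T$ with $A\subseteq S$. Lemma~\ref{lem:height}(2) gives a $(\delta-1)$-circuit $(A_0,B')$ with $A_0\subseteq A$ and $B'\subseteq S$, and $A_0=A$ by size. For the second statement, move down instead of up.
\end{proof}

\begin{proposition}\label{prop:nec}
If $\T$ is a triangulation of $C(m,2d+1)$, then $\simp(\T)$ is supporting and bridging.
\end{proposition}

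\begin{proof}
Let $A\in\simp(\T)$. Then $(a_0-1,\dots,a_d-1)\wr A$, so Lemma~\ref{lem:vertical} gives a $d$-simplex $H$ with $H\wr A$ and $H\cup A\in\T$. The set $H\setminus h_0$ is a support of $A$.

Now take $A,B,i,j,k$ as in the bridging condition. The set $C=(a_0,\dots,a_{k-1},b_k,\dots,b_d)$ lies in $\J$. Suppose that $C\notin\T$. By Lemma~\ref{lem:missing}, there is a $(d+1)$-simplex $Q$ with $C\wr Q$ and $(C\setminus a_i)\cup Q\in\T$. Since $b_{k-1}<a_k$, we have $q_k<a_k$ or $q_k>b_{k-1}$. In these two cases, respectively,
\begin{align*}
A&\wr(q_0,\dots,q_k,\ b_k,\dots,b_{j-1},\ q_{j+1},\dots,q_{d+1}),\\
B&\wr(q_0,\dots,q_i,\ a_{i+1},\dots,a_{k-1},\ q_k,\dots,q_{d+1}).
\end{align*}
Both right-hand sides are subsets of $(C\setminus a_i)\cup Q$. So $\T$ contains both halves of a circuit, which is impossible.
\end{proof}

For the converse we need two elementary observations, which go back to Rambau \cite{ram}. Given $\delta$-simplices $S$ and $S'$ in $\mathbb{R}^\delta$, we say that $S'$ \emph{rests on} $S$ if some upper facet of $S$ is a lower facet of $S'$. The \emph{key} of $S$ is
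\[\kappa(S)=(s_\delta,\,-s_{\delta-1},\,s_{\delta-2},\,-s_{\delta-3},\,\dots),\]
and we compare keys lexicographically.

\begin{lemma}\label{lem:key}
If $S'$ rests on $S$, then $\kappa(S)<\kappa(S')$.
\end{lemma}

\begin{proof}
The common facet is $S\setminus s_p=S'\setminus s'_q$, with $\delta-p$ odd and $\delta-q$ even. If $s_p<s'_q$, the last position in which $S$ and $S'$ differ is $q$, and $s_q<s'_q$. Otherwise it is $p$, and $s_p>s'_p$.
\end{proof}

\begin{lemma}\label{lem:stack}
Let $\U_0\lessdot_1\dots\lessdot_1\U_r$ be a maximal chain of triangulations of $C(m,2d)$, with flips on $Z_1,\dots,Z_r$. Then $Z_1,\dots,Z_r$ are the $(2d+1)$-simplices of a triangulation of $C(m,2d+1)$, whose $d$-simplices are those occurring in the chain.
\end{lemma}

\begin{proof}
The simplex $|Z_t|_{2d+1}$ fills the region between the sections of $\U_{t-1}$ and $\U_t$. It meets the part of $C(m,2d+1)$ on or below the former section exactly in its lower facets, which belong to $\U_{t-1}$. By induction, $\U_0$ and $Z_1,\dots,Z_t$ generate a simplicial complex which contains $\U_t$ and fills the part on or below its section. For $t=r$ this is the whole polytope. Every $d$-face of $Z_t$ lies in $\U_{t-1}$ or $\U_t$.
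\end{proof}

Fix a supporting and bridging set $X\subseteq\J$. For a triangulation $\U$ of $C(m,2d)$, let
\[R(\U)=\Xb\cap\ab(\U)=\{B\in\Xb: H\wr B\text{ for some $d$-simplex }H\in\U\}.\]
These are the simplices which the sweep has yet to reach. We call $\U$ \emph{admissible} if
\begin{enumerate}
\item[(a)] every $d$-simplex of $\U$ lies in $\Xb$; and
\item[(b)] $\max D\leqslant\max B$ whenever $B\in R(\U)$ and $D\in\U$ is a separated $d$-simplex with $1\notin D$.
\end{enumerate}
The next proposition is the heart of the proof. Its use of supports extends the argument of Froese and Renken that consecutive neighbours of a vertex in a persistent graph are adjacent \cite{fr}.

\begin{proposition}\label{prop:step}
Let $\U$ be admissible with $R(\U)\neq\varnothing$. Then $\U$ has an admissible increasing flip $\U'$ whose new $d$-simplex $B$ lies in $R(\U)$, and $R(\U')=R(\U)\setminus\{B\}$.
\end{proposition}

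\begin{proof}
\emph{Choosing the flip.} Let $y$ be the least value of $\max B$ over $B\in R(\U)$. Call a $2d$-simplex $F\in\U$ \emph{eligible} if $\max F<y$ and the entries of $F$ in odd positions, together with $y$, form a member of $\Xb$.

Eligible simplices exist. Take $C\cup y\in R(\U)$ with maximum $y$, and $H\in\U$ with $H\wr(C\cup y)$. Then $(C,H)$ is a $(2d-1)$-circuit, and $C\in\U$ by Corollary~\ref{cor:dey}(1). Lemma~\ref{lem:vertical} gives a $2d$-simplex $C\cup H'\in\U$ with $C$ in the odd positions. Its maximum $h'_d$ is less than $y$, since otherwise $H\wr(C\cup h'_d)$ within $\U$. So it is eligible.

Let $F=(h_0,c_1,h_1,\dots,c_d,h_d)$ be the eligible simplex with the largest key. Put
\[c_{d+1}=y,\qquad H=(h_0,\dots,h_d),\qquad B=(c_1,\dots,c_{d+1}).\]
Then $H\wr B$ and $B\in R(\U)$. We shall flip on $H\cup B=F\cup y$.

\smallskip
\emph{The flip is available.} We must show that $(F\setminus c_i)\cup y\in\U$ for $1\leqslant i\leqslant d$. By \eqref{eq:gale}, the vertex $c_i$ is below the hyperplane through $F\setminus c_i$ and the vertex $y$ is above it. So $F\setminus c_i$ is not in the boundary, and some $F'=(F\setminus c_i)\cup v\in\U$ rests on $F$. We claim that $v=y$.

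If $v>y$, then $(c_1,\dots,c_{i-1},h_i,\dots,h_d,v)$ is a separated $d$-simplex of $\U$ not containing $1$, contrary to (b). Suppose then that $v<y$. Let $B'$ consist of the entries of $F'$ in odd positions, together with $y$. We show that $B'\in\Xb$. This makes $F'$ eligible, which by Lemma~\ref{lem:key} contradicts the choice of $F$. If $y=m$, then $B'\notin\J$ and we are done. So assume that $y<m$, in which case $B\in X$. The vertex $v$ occupies an even position $2j$ in $F'$, and there are two cases.

\emph{Case 1: $j<i$.} Here $v<h_j$, and $v>c_j$ if $j>0$. We have
\[B'=(c_1,\dots,c_j,\ h_j,\dots,h_{i-1},\ c_{i+1},\dots,c_{d+1}).\]
The face $(c_1,\dots,c_j,h_j,\dots,h_d)$ of $F$ lies in $\J$, because of the position of $v$ and because $h_d<y$. So it lies in $X$ by (a). Since $(h_j,\dots,h_d)\wr(c_{j+1},\dots,c_{d+1})$, the bridging condition for this face and $B$ gives $B'\in X$.

\emph{Case 2: $j\geqslant i$.} Here $h_j<v<c_{j+1}$, and
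\[B'=(c_1,\dots,c_{i-1},\ h_i,\dots,h_j,\ c_{j+1},\dots,c_{d+1}).\]
We pass from $B$ to $B'$ by raising $c_l$ to $h_l$ for $l=j,j-1,\dots,i$ in turn, and show that each step stays in $\Xb$. Consider step $l$. Write $(x_{l+1},\dots,x_{d+1})=(h_{l+1},\dots,h_j,c_{j+1},\dots,c_{d+1})$ and
\[D(w)=(c_1,\dots,c_{l-1},\,w,\,x_{l+1},\dots,x_{d+1}).\]
We know that $D(c_l)\in\Xb$. Let $w$ be the largest integer with $c_l\leqslant w\leqslant h_l$ and $D(w)\in\Xb$, and suppose that $w<h_l$. The set $D(w)$ avoids $1$ and $m$, and each gap between its entries contains a vertex of $F\cup v$. Hence $D(w)\in X$, and it has a support $(e_1,\dots,e_d)$. Now $w<e_l$ and $D(e_l)\in\Xb$, so $e_l>h_l$ by the choice of $w$. Therefore
\[(h_0,\dots,h_l,\ x_{l+1},\dots,x_d)\ \wr\ (c_1,\dots,c_{l-1},\,w,\,e_l,\dots,e_d).\]
The left-hand side is a face of $F$, and the right-hand side lies in $\Xb$ by the definition of a support. So the right-hand side is in $R(\U)$. Its maximum $e_d$ is less than $y$, a contradiction. Thus $w=h_l$, as required.

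This proves the claim. Let $\U'$ be the flip of $\U$ on $H\cup B$.

\smallskip
\emph{Nothing is skipped.} By Theorem~\ref{thm:second} and since $B\in\U'$, we have $R(\U')\subseteq R(\U)\setminus\{B\}$. As $B\in\Xb$ and $\max B=y$, it follows that $\U'$ is admissible. For the reverse inclusion, let $K\in R(\U)\setminus\{B\}$. The only $d$-simplex lost in the flip is $H$, so we may assume that $H\wr K$. Choose $x\in B\setminus K$. Since $x\leqslant y\leqslant k_d$, there is a least index $r$ with $x<k_r$. Then $(H\setminus h_r)\cup x$ intertwines $K$. It is a $d$-face of $H\cup B$ other than $H$, so it belongs to $\U'$. Hence $K\in R(\U')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The map is well defined by Proposition~\ref{prop:nec} and injective by Corollary~\ref{cor:dey}. Let $X$ be supporting and bridging, and let $\U_0$ be the lower triangulation of $C(m,2d)$. Each $d$-simplex of $\U_0$ contains $1$ or is not separated, so $\U_0$ is admissible. Moreover $X\subseteq R(\U_0)$, since any $A\in\J$ is intertwined by $(1,a_0+1,\dots,a_{d-1}+1)\in\U_0$.

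Applying Proposition~\ref{prop:step} repeatedly gives admissible triangulations $\U_0\lessdot_1\dots\lessdot_1\U_r$ with $R(\U_r)=\varnothing$. The $d$-simplices of the upper triangulation lie outside $\J$, and so in $\Xb$. None of them can therefore be in $\ab(\U_r)$. By Theorem~\ref{thm:second}, $\U_r$ is at least the upper triangulation in $\leqslant_2$, and so equals it.

Lemma~\ref{lem:stack} now gives a triangulation $\T$ of $C(m,2d+1)$. We have $\simp(\T)\subseteq X$ by (a). Each member of $X$ leaves $R$ at some step, and is the new $d$-simplex of that step. Hence $\simp(\T)=X$.
\end{proof}

\begin{remark}
The construction uses the bridging condition only with $j=d$. For supporting sets, this special case therefore implies the whole condition.
\end{remark}

\begin{example}
Let $m=6$, $d=1$ and $X=\{24,25\}$. The sweep starts from the triangles $123$, $134$, $145$, $156$, with $R(\U_0)=\{24,25,26,36,46\}$. For $y=4$ it flips $13$ to $24$. For $y=5$ only $124$ is eligible, since $35\notin X$, and it flips $14$ to $25$. For $y=6$ it treats $125$, $245$, $234$ in this order. The resulting triangulation of $C(6,3)$ has tetrahedra $1234$, $1245$, $1256$, $2456$, $2346$.
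\end{example}

\section{The higher Stasheff--Tamari orders in representation theory}\label{sec:alg}

We treat the two settings of Theorem~\ref{thm:ot} together.

\subsection{Tilting and cluster-tilting}\label{sec:tilt}

\begin{proof}[Proof of Theorem~\ref{D}]
Both halves of a $2d$-circuit are labels, so the other $d$-simplices belong to every triangulation. Part (1) is therefore Theorem~\ref{A}(1) combined with Theorem~\ref{thm:ot}(3). By Theorem~\ref{thm:ot}(1), the indecomposable objects of ${}^{\perp}T$ are the $M_B$ with $B\notin\ab(\T)$. So part (2) is the equivalence of (1) and (2) in Theorem~\ref{thm:second}.
\end{proof}

\subsection{Maximal green sequences}\label{sec:green}

A \emph{$d$-maximal green sequence} is a sequence of left mutations of cluster-tilting objects from $\Lambda$ to $\Lambda[d]$. A \emph{maximal chain of tilting modules} is a sequence of left mutations from $\Lambda$ to the basic injective cogenerator. By Theorem~\ref{D}(1), either notion amounts to a maximal chain of triangulations of $C(m,2d)$. Two sequences are \emph{equivalent} if the same indecomposable summands occur in them.

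A sequence $G'$ is an \emph{increasing elementary polygonal deformation} of $G$ if it is obtained by replacing $d+2$ consecutive mutations of $G$ by $d+1$ mutations, where the old and new stretches have only their endpoints in common.

We need the converse of Lemma~\ref{lem:stack}, which is again due to Rambau \cite[Section 5]{ram}.

\begin{lemma}\label{lem:list}
List the $(2d+1)$-simplices of a triangulation $\T$ of $C(m,2d+1)$ so that each comes after all those on which it rests. Then the list is the sequence of flips of a maximal chain.
\end{lemma}

\begin{proof}
Start from the lower triangulation and flip in the listed order. A lower facet of the next simplex $S$ is a lower facet of the polytope or an upper facet of an earlier simplex, so it has already appeared. It has not been removed, because $S$ is the only simplex of $\T$ of which it is a lower facet. Hence the flip on $S$ is available. Each $2d$-simplex appears at most once, so at the end none of those present is a lower facet of a simplex of $\T$. They are therefore upper facets of the polytope.
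\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
Lemma~\ref{lem:stack} assigns to each sequence $G$ a triangulation $\T$ of $C(m,2d+1)$, with one $(2d+1)$-simplex for each mutation. Every $\T$ arises, by Lemma~\ref{lem:list} with the simplices listed by increasing key. The summands occurring in $G$ are the $M_A$ for the labels $A\in\T$, and the remaining $d$-simplices belong to every triangulation. So Corollary~\ref{cor:dey}(2) gives the bijection, and Theorem~\ref{B}(2) gives part (2).

For part (1), suppose first that $G'$ is an increasing elementary polygonal deformation of $G$. In a maximal chain $(\U_t)$, the $d$-simplex introduced by flip $t$ lies in $\ab(\U_{t-1})$. By Theorem~\ref{thm:second} it lies in $\ab(\U_s)$ for every $s<t$, so it has not occurred before. As $G$ has one more flip than $G'$, it follows that $\T$ has one more $d$-simplex than $\T'$.

We now count as in \cite[Section 5.1]{wil}. A simplex $A\in\simp(\T')$ lies in at least $d+2$ maximal simplices of $\T'$: any one of them, and its neighbours across its $d+1$ facets containing $A$. At most $d+1$ maximal simplices of $\T'$ are missing from $\T$, so $A\in\T$. Theorem~\ref{B}(1) now gives $\T\lessdot_1\T'$.

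Conversely, let $\T'$ be the flip of $\T$ on $Z=(z_0,\dots,z_{2d+2})$, and put $Z_p=Z\setminus z_p$. The simplices $Z_p$ with $p$ even belong to $\T$, and those with $p$ odd belong to $\T'$. All other maximal simplices are common to both. For $p<q$, the last position in which $Z_p$ and $Z_q$ differ is $q-1$, from which we find
\[\kappa(Z_{2d+2})<\kappa(Z_{2d})<\dots<\kappa(Z_0)<\kappa(Z_1)<\kappa(Z_3)<\dots<\kappa(Z_{2d+1}).\]
The even and the odd $Z_p$ triangulate the same polytope $|Z|_{2d+1}$. So a common simplex resting on some $Z_p$ rests on one with $p$ odd, and its key exceeds $\kappa(Z_0)$ by Lemma~\ref{lem:key}. Likewise, a common simplex on which some $Z_p$ rests has one with $p$ even resting on it, and its key is less than $\kappa(Z_0)$.

List the common simplices by increasing key. Between those with keys less than and greater than $\kappa(Z_0)$, insert either the block $Z_{2d+2},Z_{2d},\dots,Z_0$ or the block $Z_1,Z_3,\dots,Z_{2d+1}$. By the previous paragraph, both lists satisfy the hypothesis of Lemma~\ref{lem:list}. They give maximal chains for $\T$ and $\T'$ which agree outside stretches of $d+2$ and $d+1$ flips.

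Finally, let $A=(z_1,z_3,\dots,z_{2d+1})$. In the longer stretch, $A$ is introduced by the first flip and removed only by the last, so every intermediate triangulation contains it. Since $A\notin\T'$, no triangulation in the other chain contains it. The two stretches therefore share only their endpoints.
\end{proof}

\end{document}
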